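\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\title{The Minimax Regret of Linear Bandits with Heavy-Tailed Noise}
\author{Claude}
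\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the regret of linear bandits depends on the dimension when the noise is a
martingale difference with a bounded moment of order $1+\epsilon$. For a fixed action set the
minimax regret is $d^{(1+3\epsilon)/(2+2\epsilon)}T^{1/(1+\epsilon)}$, up to a factor depending
only on $\epsilon$. Earlier upper and lower bounds differed by a power of $d$ for every
$\epsilon<1$. Up to a logarithm the same rate is optimal for changing action sets, where the
previous guarantee was linear in $d$. We also find the rate for every finite number $K$ of arms,
up to logarithms. When $K\le e^{\sqrt d}$ the lower bound holds even with i.i.d.\ rewards.
\end{abstract}

\section{Introduction}

A linear bandit is played for $T$ rounds and is governed by an unknown vector $\theta$ in the
Euclidean unit ball $\B\subset\R^d$. In round $t$ the learner is shown a compact set
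$\cA_t\subset\B$, which may depend on earlier rounds. It picks $A_t\in\cA_t$ and receives the
reward $Y_t=\ip{A_t,\theta}+\eta_t$. Its regret is
\[
R_T=\sum_{t=1}^T\Big(\max_{a\in\cA_t}\ip{a,\theta}-\ip{A_t,\theta}\Big).
\]
We study heavy-tailed noise. For a known $\epsilon\in(0,1]$ we assume only that
\begin{equation}\label{eq:noise}
\E[\eta_t\mid\cF_t]=0\qquad\text{and}\qquad\E[|\eta_t|^{1+\epsilon}\mid\cF_t]\le1,
\end{equation}
where $\cF_t$ records everything that has happened up to and including the choice of $A_t$.
Conditional moment assumptions of this kind are standard \citep{MY16,SYKL18,HZWY23}.
We call the noise \emph{stationary} if the conditional law of $Y_t$ is a fixed function of $A_t$,
so that each arm yields i.i.d.\ rewards. Throughout we write
\[
\alpha=\frac{\epsilon}{1+\epsilon}\in(0,1/2].
\]
For $K$ unrelated arms the minimax regret is $K^\alpha T^{1-\alpha}$ up to logarithms
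\citep{BCL13}. For linear bandits the exponent of $T$ is again $1-\alpha$, but the exponent of $d$
has been known only in the finite-variance case $\alpha=1/2$. We treat three versions of the
question.

\paragraph{Fixed action sets}
\citet{SYKL18} obtained regret $\widetilde O(dT^{1-\alpha})$, together with a lower bound of the
same order. \citet{TSJ25} observed that this lower bound uses noise whose moment grows with $d$, so
it does not apply under \eqref{eq:noise}. For a fixed action set they proved
\begin{equation}\label{eq:old}
\text{a lower bound }\ \Omega(d^{2\alpha}T^{1-\alpha})
\qquad\text{and an upper bound }\ \widetilde O(d^{1/2+\alpha}T^{1-\alpha}).
\end{equation}
To our knowledge these are the best previous results. They differ by a factor of $d^{1/2-\alpha}$.
In Section~\ref{sec:ball} we raise the lower bound to $d^{1/2+\alpha}T^{1-\alpha}$, and in
Section~\ref{sec:upper} we remove the logarithms from the upper bound.

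\begin{corollary}\label{cor:fixed}
For each fixed $\epsilon\in(0,1]$, the minimax expected regret over fixed action sets and noise
satisfying \eqref{eq:noise} is $\Theta(\min\{T,\,d^{1/2+\alpha}T^{1-\alpha}\})$.
\end{corollary}

\paragraph{Finitely many arms}
With $K$ arms, the known upper bounds scale with $\sqrt d$ and the known lower bounds with
$d^\alpha$, apart from powers of $\log K$ and $\log T$ \citep{XWWZ20,TSJ25}. In
Section~\ref{sec:finite} we show that the correct coefficient of $T^{1-\alpha}$ is
\begin{equation}\label{eq:gamma}
\Gamma=\min\big\{K^\alpha,\ \sqrt d\,(\log K\wedge d)^\alpha\big\}.
\end{equation}

\begin{corollary}\label{cor:finite}
Let $d,K,T\ge2$. The minimax expected regret over fixed sets of at most $K$ arms lies between
$c\min\{T,\Gamma T^{1-\alpha}\}/\log(dT)$ and $C\min\{T,\Gamma T^{1-\alpha}\}\log^\alpha T$, for
universal constants $c,C>0$. If $\log K\le\sqrt d$, the same holds when the noise is required to be
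stationary.
\end{corollary}

\paragraph{Changing action sets}
The upper bound in \eqref{eq:old} comes from eliminating arms, which needs a fixed action set. For
changing sets the best guarantee we know of is $\widetilde O(dT^{1-\alpha})$ \citep{HZWY23}. In
Section~\ref{sec:upper} we improve it to $O(d^{1/2+\alpha}T^{1-\alpha}\log^\alpha T)$. This is
optimal up to the logarithm, even for stationary noise (Corollary~\ref{cor:changing}).

\paragraph{A case that stays open}
If the action set is fixed, the noise is stationary \emph{and} $K>e^{\sqrt d}$, our bounds do not
match. For unrestricted $K$ in that setting we prove a lower bound
$\widetilde\Omega(d^{(1+\alpha)/2}T^{1-\alpha})$. It improves on \eqref{eq:old} when
$\epsilon<1/2$.

\paragraph{The method}
\citet{GL16} covered small deterministic gaps between arms with one much larger Gaussian variable
shared by all of them. Their first-order bound also exploits how little information rare events
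carry. Our lower bound for finitely many arms also hides small gaps under Gaussian noise. In our
constructions the noise is rare and very large. In most rounds the reward is a number that the
learner could have computed itself.

This works only for arms whose mean is close to that computable number. The arms the learner can
find have this property, while the optimal arm is further away by a factor of about $\sqrt d$. The
same factor appears in misspecified linear bandits \citep{DKWY20,LSW20}. Environments that track a
posterior have been used in other lower bounds, for example by \citet{Jin26}. The algorithms
combine known components, which we credit in Section~\ref{sec:upper}.

\paragraph{Notation and tools}
The letters $c,C$, with or without indices, denote positive universal constants, except that $c_t$
is a centre defined in Section~\ref{sec:finite}. In particular they do not depend on $\epsilon$. We
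write $\norm{x}_V^2=x^\top Vx$ and $\norm{W}_r=(\E|W|^r)^{1/r}$, and $\clip_M$ is the projection
onto $[-M,M]$. Note that a Bernoulli variable $B$ with mean $q$ satisfies
$\norm{B/q}_{1+\epsilon}=q^{-\alpha}$.

\begin{lemma}\label{lem:convex}
Let $\nu$ be $\cN(0,s^2I)$ conditioned on a convex set of positive measure, and let $m$ be its
mean. Then $\nu(|\ip{a,\theta-m}|>x)\le2e^{-x^2/(2s^2)}$ for all $a\in\B$ and $x>0$. Moreover, any
law $\nu'$ with mean $m'$ satisfies $\norm{m'-m}^2\le2s^2\KL(\nu',\nu)$.
\end{lemma}

\begin{proof}
A Gaussian with covariance $s^2I$, conditioned on a convex set, has covariance at most $s^2I$
\citep{BL76}. Every exponential tilt of $\nu$ is of this form. Hence
$\log\E_\nu e^{\ip{v,\theta-m}}\le s^2\norm v^2/2$ for all $v$. The first claim is Chernoff's
bound. The second follows from the Donsker--Varadhan inequality
$\ip{v,m'-m}\le\KL(\nu',\nu)+s^2\norm v^2/2$ with $v=(m'-m)/s^2$.
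\end{proof}

The second tool is elementary and underlies the truncated mean of \citet{BCL13}.

\begin{lemma}\label{lem:clip}
If $\E|W|^{1+\epsilon}\le v$ and $M>0$, then $|\E\clip_M(W)-\E W|\le vM^{-\epsilon}$ and
$\E[\clip_M(W)^2]\le vM^{1-\epsilon}$.
\end{lemma}

\section{Lower Bound for the Unit Ball}\label{sec:ball}

The first result supplies the lower half of Corollary~\ref{cor:fixed}. Its construction lets the
noise depend on the past. The corollary after it moves that dependence into the action sets.

\begin{theorem}\label{thm:ball}
Let $d,T\ge1$ and $\cA_t=\B$ for all $t$. For every strategy there exist $\theta\in\B$ and noise
satisfying \eqref{eq:noise} such that
\[
\E[R_T]\ge c\min\big\{T,\ \sqrt\alpha\,d^{1/2+\alpha}T^{1-\alpha}\big\}.
\]
\end{theorem}

\begin{corollary}\label{cor:changing}
For $d\ge2$ the same bound holds with stationary noise, provided that the action sets may depend on
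the past.
\end{corollary}

\paragraph{The construction}
Let $s=\min\{1/(32\sqrt d),\,c_1\sqrt\alpha\,(d/T)^\alpha\}$, where $c_1$ is fixed below. Draw
$\theta$ from the law $\nu$ obtained by conditioning $\cN(0,s^2I)$ on $\norm\theta\le4s\sqrt d$.
Thus $\norm\theta\le1/8$. For integers $j\ge0$ put
\[
r_j=2^js\qquad\text{and}\qquad q_j=(2r_j)^{1/\alpha}.
\]
Let $U_1,\dots,U_T$ be independent and uniform on $[0,1]$. In each round the environment produces a
symbol $O_t$, defined next. Let $\cH_t$ consist of the learner's internal randomness and
$(A_u,U_u,O_u)_{u<t}$. Set
\[
m_t=\E[\theta\mid\cH_t],\qquad D_t=\ip{A_t,\theta-m_t},\qquad J_t=\min\{j\ge0:|D_t|\le r_j\}.
\]
Since $|D_t|\le1/4$, we have $r_{J_t}\le1/2$ and $q_{J_t}\le1$. The symbol and the reward are
\[
(O_t,Y_t)=
\begin{cases}
\big((\sign D_t,J_t),\ \ip{A_t,m_t}+\sign(D_t)\,r_{J_t}/q_{J_t}\big)
  &\text{if }U_t<q_{J_t}|D_t|/r_{J_t},\\[2pt]
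\big(0,\ \ip{A_t,m_t}\big)&\text{otherwise.}
\end{cases}
\]
Past rewards are functions of $\cH_t$, and therefore so is $A_t$.

This is a valid environment. Averaging over $U_t$ shows that $Y_t-\ip{A_t,m_t}$ has mean $D_t$, so
$\eta_t$ is centred. Conditionally on $\theta$ and the past,
\[
\norm{\eta_t}_{1+\epsilon}\le r_{J_t}q_{J_t}^{-\alpha}+|D_t|\le\tfrac12+\tfrac14 .
\]

\begin{lemma}\label{lem:info}
The mutual information between $\theta$ and $\cH_{T+1}$ is at most
$T(C_1s/\sqrt\alpha)^{1/\alpha}$.
\end{lemma}

\begin{proof}
The ratio $q_j/r_j$ increases with $j$, so the threshold $q_{J_t}|D_t|/r_{J_t}$ is a nondecreasing
function of $|D_t|$. Given $\cH_t$ and $U_t$, each value of $O_t$ therefore corresponds to an
interval of values of $D_t$. By induction, the posterior of $\theta$ given $\cH_t$ is $\cN(0,s^2I)$
conditioned on a convex set.

Let $w_j=e^{-4^j/8}/8$, so that $2\sum_jw_j\le1/2$ and $\log(1/w_j)\le3\cdot4^j$. We claim that
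\begin{equation}\label{eq:shell}
\P(J_t=j\mid\cH_t)\le16w_j .
\end{equation}
For $j\ge1$ this is Lemma~\ref{lem:convex} with $x=2^{j-1}s$. For $j=0$ the right side exceeds one.

Given $U_t$, define a reference distribution on symbols. It gives mass $w_j$ to each of $(+,j)$ and
$(-,j)$ whenever $U_t<q_j$, and the remaining mass to $0$. Entropy is at most cross-entropy against
this distribution. Using $-\log(1-x)\le2x$ on $[0,1/2]$, and then \eqref{eq:shell}, we obtain
\begin{align*}
H(O_t\mid\cH_t,U_t)
&\le4\sum_jq_jw_j+\sum_j\P(J_t=j)\,q_j\log(1/w_j)\\
&\le52\sum_jq_jw_j4^j
\le7(2s)^{1/\alpha}\sum_j2^{-j}\,(2^j)^{\kappa}e^{-4^j/8},
\end{align*}
where $\kappa=3+1/\alpha$. Now $x^\kappa e^{-x^2/8}\le(4\kappa/e)^{\kappa/2}$ for all $x\ge0$, and
$1/\alpha\ge2$. So the last expression is at most $(C_1s/\sqrt\alpha)^{1/\alpha}$. The variable
$U_t$ is independent of $(\theta,\cH_t)$, and the chain rule finishes the proof.
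\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Take $c_1=1/(10C_1)$. By Lemma~\ref{lem:info} the mutual information is at most
$10^{-1/\alpha}d\le d/100$. The prior has mean zero, so the second part of Lemma~\ref{lem:convex}
gives $\E\norm{m_t}^2\le s^2d/50$. Hence
\[
\E\ip{A_t,\theta}=\E\ip{A_t,m_t}\le\E\norm{m_t}\le s\sqrt d/7 .
\]
The best arm has mean $\norm\theta$. For $g\sim\cN(0,I)$ we have $\E\norm g\ge\sqrt{2d/\pi}$, so
\[
\E\norm\theta\ge s\,\E\big[\norm g\ind{\norm g\le4\sqrt d}\big]
\ge s\Big(\sqrt{2d/\pi}-\frac{\E\norm g^2}{4\sqrt d}\Big)\ge\frac{s\sqrt d}2 .
\]
The regret averaged over $\nu$ is thus at least $Ts\sqrt d/3$. Some fixed $\theta$ does at least as
badly as the average.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:changing}]
Run the construction in dimension $d-1$. Use the parameter $(\theta,1)/\sqrt2$, and in round $t$
offer the arms $(a,-\ip{a,m_t})/\sqrt2$ for $\norm a\le1$. The chosen arm has mean $D_t/2$. Give the
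reward $(Y_t-\ip{A_t,m_t})/2$. Its law depends only on $D_t$, so the noise is stationary. The action
sets are functions of $\cH_t$, so Lemma~\ref{lem:info} still applies. The learner's expected reward
is zero, while the best arm has expected mean $\E\norm{\theta-m_t}/2\ge s\sqrt{d-1}/6$.
\end{proof}

\section{Lower Bounds for Finitely Many Arms}\label{sec:finite}

With finitely many arms we use a prior supported on finitely many points, and the argument of
Section~\ref{sec:ball} no longer applies. Shared Gaussian noise solves this problem. It blurs each
observation enough that a large random set of parameters behaves like a Gaussian prior. In this
section $\ell=\log(dT)$ and $\Gamma$ is as in \eqref{eq:gamma}.

\begin{theorem}\label{thm:finite}
Let $d,K,T\ge2$. For every strategy there exist a fixed set of at most $K$ arms, a vector
$\theta\in\B$ and noise satisfying \eqref{eq:noise} such that
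\[
\E[R_T]\ge\frac c\ell\min\{T,\ \Gamma T^{1-\alpha}\}.
\]
If $\log K\le\sqrt d$, the noise can be taken stationary.
\end{theorem}

For fixed $\epsilon$, the choice $K=\lfloor e^{\sqrt d}\rfloor$ gives the bound
$\widetilde\Omega(d^{(1+\alpha)/2}T^{1-\alpha})$ announced in the introduction. Small values of $K$
are handled by the next lemma, which is proved in Appendix~\ref{app:needle}.

\begin{lemma}\label{lem:needle}
Suppose that the action set consists of $K\ge2$ unit vectors with $|\ip{a_i,a_j}|\le\kappa\le1/2$
for $i\ne j$. For every strategy there is an instance with stationary noise such that
$\E[R_T]\ge c\min\{T,\ \min(K^\alpha,1/\kappa)\,T^{1-\alpha}\}$.
\end{lemma}

\paragraph{The construction for large $K$}
Let $b=\log K$. Until the proof of Theorem~\ref{thm:finite} we assume that
\begin{equation}\label{eq:range}
C_0\ell\le b\le2^{-11}d ,
\end{equation}
where $C_0$ is a sufficiently large constant. Define
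\[
k=\lfloor b/8\rfloor,\qquad q=\min\Big\{1,\frac k{16T}\Big\},\qquad
s=\min\Big\{\frac{q^\alpha}{30\sqrt\ell},\frac1{2\sqrt d}\Big\},\qquad\beta=10s\sqrt\ell .
\]
Let $\mathcal C$ be the class of subsets of $\R^d$ obtained by intersecting at most $2T$ closed
half-spaces with a set $\{Q<0\}$, where $Q$ is a polynomial of degree at most two.

\begin{lemma}\label{lem:code}
There exist $g_1,\dots,g_K\in\R^d$ with the following properties.
\begin{enumerate}
\item[(a)] $\sqrt d/2\le\norm{g_j}\le2\sqrt d$ for every $j$.
\item[(b)] For every set in $\mathcal C$, the fraction of the $g_j$ that it contains differs from
its $\cN(0,I)$ measure by at most $K^{-1/4}$.
\item[(c)] If $P$ is the orthogonal projection onto the span of at most $k$ of the $g_j$, then
$\norm{Pg_j}^2>16b$ for at most $2k$ indices $j$.
\end{enumerate}
\end{lemma}

Independent Gaussian vectors have these properties with positive probability; see
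Appendix~\ref{app:code}. The arms are $a_j=g_j/(2\sqrt d)$ and the candidate parameters are
$\theta_j=sg_j$. By (a) they all lie in $\B$, and
\begin{equation}\label{eq:best}
\ip{a_j,\theta_j}\ge s\sqrt d/8 .
\end{equation}

Let $B_t\sim\mathrm{Bernoulli}(q)$ and $Z_t\sim\cN(0,1)$ be independent draws, shared by all arms
in round $t$. Put $X_t=\ip{A_t,\theta}+\beta Z_t$. Let $\cI$ be the set of the first $k$ rounds
with $B_t=1$, or all such rounds if there are fewer. Define
\[
\Sigma_t=\Big(s^{-2}I+\beta^{-2}\sum_{u\in\cI,\,u<t}A_uA_u^\top\Big)^{-1},
\qquad
m_t=\beta^{-2}\Sigma_t\sum_{u\in\cI,\,u<t}X_uA_u .
\]
If $b\le\sqrt d$ we use the \emph{fixed centre} $c_t=0$. Otherwise we use the \emph{moving centre}
$c_t=\ip{A_t,m_t}$. The reward is
\begin{equation}\label{eq:real}
Y_t=
\begin{cases}
c_t+B_t(X_t-c_t)/q&\text{if }|\ip{A_t,\theta}-c_t|\le\beta,\\
\ip{A_t,\theta}&\text{otherwise.}
\end{cases}
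\end{equation}
In the first case $\eta_t=(B_t/q-1)(\ip{A_t,\theta}-c_t)+\beta Z_tB_t/q$. This has conditional mean
zero and $\norm{\eta_t}_{1+\epsilon}\le3\beta q^{-\alpha}\le1$. In the second case $\eta_t=0$. So
\eqref{eq:noise} holds, and with the fixed centre the noise is stationary.

We analyse an \emph{ideal game} in which the strategy instead receives
$c_t+\ind{t\in\cI}(X_t-c_t)/q$ in every round. This game makes sense for every $\theta\in\R^d$, and
we write $\P_\theta$ for its law. Let $E$ be the event that, in the ideal game,
\begin{enumerate}
\item[(i)] $\sum_tB_t\le k$;
\item[(ii)] $\norm{m_t}\le4s\sqrt k$ for all $t\le T$;
\item[(iii)] $|\ip{A_t,\theta}-c_t|\le\beta$ for all $t\le T$.
\end{enumerate}
If the two games are run with the same randomness, they coincide on $E$.

\begin{lemma}\label{lem:gauss}
If $\theta\sim\cN(0,s^2I)$, then $E$ has probability at least $3/4$.
\end{lemma}

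\begin{proof}
By Markov's inequality, (i) fails with probability at most $1/16$.

Condition on the learner's randomness, on $B_1,\dots,B_t$ and on $(X_u)_{u\in\cI,u<t}$. These
determine $A_t$ and $\Sigma_{t+1}$. The conditional law of $\theta$ is $\cN(m_t,\Sigma_t)$, and that
of $m_{t+1}-m_t$ is $\cN(0,\Sigma_t-\Sigma_{t+1})$. Let $P_t$ project onto the span of
$\{A_u:u\in\cI,u<t\}$. Then
\begin{equation}\label{eq:proj}
0\preceq s^2I-\Sigma_t\preceq s^2P_t .
\end{equation}
Hence $\E\norm{m_{T+1}}^2=\E\tr(s^2I-\Sigma_{T+1})\le s^2k$. By Doob's inequality, (ii) fails with
probability at most $1/16$. Also, outside an event of probability $2Te^{-4\ell}$,
\begin{equation}\label{eq:resid}
|\ip{A_t,\theta-m_t}|\le s\sqrt{8\ell}\qquad\text{for all }t\le T.
\end{equation}
For the moving centre this implies (iii).

For the fixed centre we must also bound $\ip{a_j,m_t}$, uniformly in $j$ and $t$. We use the
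following standard fact. A martingale with conditionally Gaussian increments and total predictable
variance at most $v$ ever exceeds $\sqrt{2vx}$ in absolute value with probability at most $2e^{-x}$.

Let $\tau_j$ be the first round $t$ with $\norm{P_{t+1}a_j}^2>4b/d$, or $\infty$ if there is none.
Whether $\tau_j=t$ is known before $X_t$ is drawn. Split the increments $\ip{a_j,m_{t+1}-m_t}$ into
two groups.

\emph{Rounds $t<\tau_j$.} By \eqref{eq:proj} these increments have total variance at most
$4s^2b/d$. Take $x=2b$ and a union bound over the $e^b$ arms. Outside an event of probability
$2e^{-b}$, all their partial sums are at most $4sb/\sqrt d\le4s$ in absolute value.

\emph{Rounds $t\ge\tau_j$.} These increments have total variance at most $s^2$. Given
$\tau_j<\infty$, a partial sum exceeds $s\sqrt{8\ell}$ in absolute value with probability at most
$2e^{-4\ell}$. By property (c), at most $2k$ of the $\tau_j$ are finite on every trajectory. The
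total failure probability is therefore at most
$2e^{-4\ell}\sum_j\P(\tau_j<\infty)\le4ke^{-4\ell}$.

Combining both groups with \eqref{eq:resid} gives
$|\ip{A_t,\theta}|\le4s+2s\sqrt{8\ell}\le\beta$, which is (iii). For large $C_0$ the failure
probabilities sum to at most $1/4$.
\end{proof}

The next lemma passes from the Gaussian prior to the candidates. Its bound is uniform over
transcripts, so it does not matter that the learner knows the vectors $g_j$.

\begin{lemma}\label{lem:transfer}
There is an index $j$ with $\P_{\theta_j}(E)\ge1/2$.
\end{lemma}

\begin{proof}
Let the transcript $\omega$ consist of the learner's randomness, $B_{1:T}$ and $(X_t)_{t\in\cI}$. It
determines every $A_t$, $m_t$ and $c_t$. Let $\Q$ be the law of $\omega$ when each $X_t$ with
$t\in\cI$ is drawn instead from $\cN(c_t,2\beta^2)$. This law does not involve $\theta$, and
$\P_\theta(E)=\E_\Q[F_\omega(\theta)]$ with
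\[
F_\omega(\theta)=\ind{(\theta,\omega)\in E}\prod_{t\in\cI}\sqrt2\,
\exp\Big(\frac{(X_t-c_t)^2}{4\beta^2}-\frac{(X_t-\ip{A_t,\theta})^2}{2\beta^2}\Big).
\]
We have $x^2/4-(x-\delta)^2/2\le\delta^2/2$ for all real $x$ and $\delta$. By (iii), each factor is
then at most $\sqrt{2e}\le e$. So $0\le F_\omega\le e^k$.

Fix $\omega$. Conditions (i) and (ii) do not involve $\theta$, condition (iii) is an intersection of
$2T$ half-spaces, and the logarithm of the product is quadratic in $\theta$. Thus
$\{g:F_\omega(sg)>r\}\in\mathcal C$ for every $r>0$. Integrating property (b) over $r\in(0,e^k)$
gives
\[
\Big|\frac1K\sum_{j=1}^KF_\omega(\theta_j)-\E_{\theta\sim\cN(0,s^2I)}F_\omega(\theta)\Big|
\le e^kK^{-1/4}\le K^{-1/8}\le\frac14 .
\]
Take the expectation under $\Q$ and apply Lemma~\ref{lem:gauss}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $K'=\min\{K,\lfloor\exp(2^{-11}d)\rfloor\}$.

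\underline{Case 1}: $\log K'\ge C_0\ell$. Then \eqref{eq:range} holds for $K'$, and
$k\ge c(\log K\wedge d)$. Use the construction with $K'$ arms and the parameter $\theta_j$ from
Lemma~\ref{lem:transfer}. On $E$ the real and ideal games agree. By \eqref{eq:range}, every arm
played then satisfies
\[
\ip{A_t,\theta_j}\le\norm{m_t}+\beta\le4s\sqrt k+10s\sqrt\ell\le s\sqrt d/16 .
\]
The regret of each round is nonnegative. With \eqref{eq:best} and $d\ge\ell$ we get
\[
\E[R_T]\ge\frac{Ts\sqrt d}{32}\ge c\min\big\{T,\ \sqrt{d/\ell}\;k^\alpha T^{1-\alpha}\big\},
\]
which implies the claim. If $\log K\le\sqrt d$, the centre is fixed and the noise is stationary.

\underline{Case 2}: $\log K'<C_0\ell$. Now $\log K\wedge d\le C\ell$. Suppose first that
$d\ge16\log K$. By Hoeffding's inequality, $K$ normalised random sign vectors meet the hypothesis of
Lemma~\ref{lem:needle} with $\kappa=2\sqrt{\log(K)/d}$, with positive probability. Since
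$(\log K)^{1/2+\alpha}\le C\ell$, we have $\min(K^\alpha,1/\kappa)\ge c\Gamma/\ell$, as required. If
instead $d<16\log K$, then $\Gamma\le d\le C\ell$, and Lemma~\ref{lem:needle} with two orthonormal
arms suffices. In both situations the noise is stationary.
\end{proof}

\section{Matching Upper Bounds}\label{sec:upper}

\begin{theorem}\label{thm:changing}
Let $T\ge2$. There is a strategy that, for arbitrary action sets and any noise satisfying
\eqref{eq:noise}, guarantees
\[
\E[R_T]\le38\,d^{1/2+\alpha}T^{1-\alpha}\log^\alpha(1+T).
\]
\end{theorem}

\begin{theorem}\label{thm:fixed}
For every fixed action set there is a strategy with $\E[R_T]\le Cd^{1/2+\alpha}T^{1-\alpha}$ under
\eqref{eq:noise}. If the set has at most $K$ elements, where $K\ge2$, there is also a strategy with
$\E[R_T]\le C\min\{K^\alpha,\sqrt d\}(\log K)^\alpha T^{1-\alpha}$.
\end{theorem}

Theorem~\ref{thm:fixed} uses essentially the elimination algorithm of \citet{TSJ25}.
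Appendix~\ref{app:fixed} gives a proof that covers martingale noise and has no factor of $\log T$.
Since $R_T\le2T$, Corollary~\ref{cor:fixed} follows from Theorems~\ref{thm:ball}
and~\ref{thm:fixed}. Corollary~\ref{cor:finite} follows from Theorems~\ref{thm:finite}
and~\ref{thm:fixed}, because the term $K^\alpha$ matters only when $K\le T$.

\paragraph{The strategy for changing sets}
We combine an online Newton step \citep{HAK07} on clipped residuals with the log-determinant
exploration rule of \citet{FGMZ20}. Set
\[
\rho=\Big(\frac{d\log(1+T)}T\Big)^\alpha,\qquad M=\rho^{-1/\epsilon},\qquad
\gamma=\frac{\sqrt d}{9\rho},
\]
and start from $\hat\theta_1=0$ and $V_0=I$. For a distribution $\pi$ on $\cA_t$ let
$S_\pi=\E_\pi[aa^\top]+I/T$. In round $t$, draw $A_t$ from a distribution $\pi_t$ that maximises
\[
\E_\pi\ip{a,\hat\theta_t}+\gamma^{-1}\log\det S_\pi .
\]
Then put $V_t=V_{t-1}+A_tA_t^\top$ and $\xi_t=\clip_M(Y_t-\ip{A_t,\hat\theta_t})$. Let
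$\hat\theta_{t+1}$ be the projection of $\hat\theta_t+\xi_tV_t^{-1}A_t$ onto $\B$ in the norm
$\norm\cdot_{V_t}$.

\begin{proof}[Proof of Theorem~\ref{thm:changing}]
Write $e_t=\ip{A_t,\theta-\hat\theta_t}$, so that $|e_t|\le2$.

\underline{Step 1}: prediction error. The projection does not increase the distance to $\theta$, so
\[
\norm{\hat\theta_{t+1}-\theta}_{V_t}^2\le\norm{\hat\theta_t-\theta}_{V_{t-1}}^2
+e_t^2-2e_t\xi_t+\xi_t^2\norm{A_t}_{V_t^{-1}}^2 .
\]
We have $\E[|e_t+\eta_t|^{1+\epsilon}\mid\cF_t]\le9$. Lemma~\ref{lem:clip} therefore gives
$\E[\xi_t^2\mid\cF_t]\le9M^{1-\epsilon}$ and
\[
\E[e_t^2-2e_t\xi_t\mid\cF_t]\le-e_t^2+18\rho|e_t|\le-e_t^2/2+162\rho^2 .
\]
Moreover $\sum_t\norm{A_t}_{V_t^{-1}}^2\le\log\det V_T\le d\log(1+T)$, and
$M^{1-\epsilon}d\log(1+T)=T\rho^2\ge1$. Summing over $t$ yields
\begin{equation}\label{eq:pred}
\frac12\,\E\sum_{t=1}^Te_t^2\le1+171\,T\rho^2\le172\,T\rho^2 .
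\end{equation}

\underline{Step 2}: regret. Let $S=S_{\pi_t}$. First-order optimality of $\pi_t$ shows that every
$a\in\cA_t$ satisfies
\[
\ip{a,\hat\theta_t}-\E_{\pi_t}\ip{A_t,\hat\theta_t}\le\frac{d-\norm a_{S^{-1}}^2}\gamma .
\]
We also have
$\ip{a,\theta-\hat\theta_t}\le\norm a_{S^{-1}}^2/\gamma+\gamma\norm{\theta-\hat\theta_t}_S^2/4$ and
$-e_t\le1/\gamma+\gamma e_t^2/4$. Add the three inequalities and use
$\norm{\theta-\hat\theta_t}_S^2\le\E_{\pi_t}[e_t^2]+4/T$. This gives
\[
\ip{a,\theta}-\E_{\pi_t}\ip{A_t,\theta}\le\frac{d+1}\gamma+\frac\gamma2\,\E_{\pi_t}[e_t^2]
+\frac\gamma T .
\]
Take $a$ to be optimal, sum over $t$ and apply \eqref{eq:pred}:
\[
\E[R_T]\le\frac{2dT}\gamma+173\,\gamma T\rho^2\le38\sqrt d\,T\rho .\qedhere
\]
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:needle}}\label{app:needle}

We combine the nearly orthogonal arms of \citet{DKWY20} with two-point reward distributions like
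those of \citet{BCL13}. Let
\[
\Delta=\tfrac12\min\big\{1,\ (8T)^{-\alpha}\min(K^\alpha,1/\kappa)\big\},
\]
and let $\theta=\Delta a_J$ with $J$ uniform on $\{1,\dots,K\}$. An arm with mean $\mu\ne0$ pays
$\mu/q$ with probability $q=(2|\mu|)^{1/\alpha}$, and zero otherwise. An arm with mean zero pays
zero. The noise is stationary and centred, and
$\norm\eta_{1+\epsilon}\le|\mu|q^{-\alpha}+|\mu|\le1$.

Let $A_t^0$ be the actions that the strategy takes when every reward is zero. They are independent
of $J$, and the real run follows them until its first nonzero reward. Such a reward occurs with
probability at most
\[
\sum_{t=1}^T\E\big(2|\ip{A_t^0,\theta}|\big)^{1/\alpha}
\le T(2\Delta)^{1/\alpha}\big(1/K+\kappa^{1/\alpha}\big)\le\frac14 .
\]
Hence $\P(A_t\ne a_J)\ge1-1/K-1/4\ge1/4$ for every $t$. Each arm other than $a_J$ has gap at least
$\Delta/2$. The regret averaged over $J$ is therefore at least $T\Delta/8$. \qed

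\section{Proof of Lemma~\ref{lem:code}}\label{app:code}

Draw the $g_j$ independently from $\cN(0,I)$. We show that each property fails with probability at
most $1/4$ when $C_0$ is large.

(a) A given vector violates the bounds with probability at most $2e^{-d/4}$, by Chernoff's bound for
the $\chi^2$ distribution. There are at most $\exp(2^{-11}d)$ vectors.

(b) Half-spaces have VC dimension $d+1$, and the sets $\{Q<0\}$ have VC dimension at most
$(d+1)^2$. By Sauer's lemma, $\mathcal C$ cuts at most $(K+1)^V$ subsets out of $K$ points, where
$V=2T(d+1)+(d+1)^2$. The Vapnik--Chervonenkis inequality \citep[Chapter~3]{DL01} then bounds the
expected maximal deviation over $\mathcal C$ by $C\sqrt{V\log(K)/K}$. Since $K\ge(dT)^{C_0}$, this
is at most $K^{-1/4}/4$. Apply Markov's inequality.

(c) Fix a set of at most $k$ indices and condition on the corresponding vectors. For the other
indices, the variables $\norm{Pg_j}^2$ are independent and $\chi^2$ with at most $k$ degrees of
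freedom. Each exceeds $16b$ with probability at most $2^{k/2}e^{-4b}\le K^{-3}$. So $k$ or more of
them do with probability at most $K^kK^{-3k}$. There are at most $(K+1)^k$ index sets, and
$((K+1)/K^2)^k\le1/4$. The index set itself accounts for at most $k$ further exceptions. \qed

\section{Proof of Theorem~\ref{thm:fixed}}\label{app:fixed}

The strategy runs in phases $j=0,1,\dots$ of length $n_j=2^j$. Phase $j$ has an active set
$\cA^{(j)}$, and $\cA^{(0)}$ is the whole action set.

\paragraph{Test vectors}
In each phase choose a set $\cV$ of at most $N$ vectors. For the second claim take $\cV=\cA^{(j)}$
and $N=K$. For the first, take a $1/2$-net of $\mathrm{conv}(\pm\cA^{(j)})$ in the norm for which
this set is the unit ball, so that $N=5^d$. In both cases
\begin{equation}\label{eq:net}
\max_{a\in\cA^{(j)}}|\ip{a,x}|\le2\max_{v\in\cV}|\ip{v,x}|\qquad\text{for all }x\in\R^d .
\end{equation}

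\paragraph{Sampling}
We need a distribution $\pi$ on $\cA^{(j)}$ and weights $w_v$ such that $\E_\pi[w_v(A)A]=v$ and
$\E_\pi|w_v(A)|^{1+\epsilon}\le\Lambda^{1+\epsilon}$ for all $v\in\cV$. There are two choices.
\begin{itemize}
\item By \citet{KW60}, some $\pi$ has second moment matrix $S$ with $a^\top S^{-1}a\le d$ on
$\cA^{(j)}$, where the inverse is taken on the span. Then $w_v(a)=v^\top S^{-1}a$ works with
$\Lambda=\sqrt d$, by Jensen's inequality.
\item If $\cV=\cA^{(j)}$, the uniform distribution with $w_v(a)=|\cV|\ind{a=v}$ works with
$\Lambda=K^\alpha$.
\end{itemize}
Throughout the phase the actions are drawn independently from $\pi$.

\paragraph{Estimation}
Let $L_j=\log(2NT/n_j)$ and $M=\Lambda(n_j/L_j)^{1-\alpha}$. Let $\hat\mu(v)$ be the average of
$\clip_M(w_v(A_t)Y_t)$ over the phase. Given the past, $w_v(A_t)Y_t$ has mean $\ip{v,\theta}$ and
absolute moment of order $1+\epsilon$ at most $4\Lambda^{1+\epsilon}$.

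We use the inequality of \citet{Fre75}. A martingale with increments bounded by $2M$ and total
conditional variance at most $\sigma^2$ exceeds $\sqrt{2\sigma^2L}+4ML/3$ in absolute value with
probability at most $2e^{-L}$. Together with Lemma~\ref{lem:clip}, it shows that
\[
\max_{v\in\cV}|\hat\mu(v)-\ip{v,\theta}|\le\zeta_j:=9\Lambda(L_j/n_j)^\alpha
\]
with conditional probability at least $1-n_j/T$. Call the phase successful if this holds.

\paragraph{Elimination}
Let $\hat\theta$ minimise $\max_{v\in\cV}|\ip{v,\hat\theta}-\hat\mu(v)|$. Keep the arms whose gap
under $\hat\theta$ is at most $8\zeta_j$. In a successful phase, \eqref{eq:net} gives
$|\ip{a,\hat\theta-\theta}|\le4\zeta_j$ on $\cA^{(j)}$. So, as long as all phases succeed, an optimal
arm stays active and every arm of $\cA^{(j)}$ has gap at most $G_j$. Here $G_0=2$ and
$G_j=16\zeta_{j-1}$.

If phase $j$ is the first to fail, all later actions still lie in $\cA^{(j)}$ and cost at most
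$TG_j$ in total. This happens with probability at most $n_j/T$. Therefore
\[
\E[R_T]\le2\sum_{j:\,n_j\le T}n_jG_j\le C\Lambda\sum_{j:\,n_j\le T}n_j^{1-\alpha}L_j^\alpha
\le C\Lambda(\log N)^\alpha T^{1-\alpha},
\]
where the last step uses $1-\alpha\ge1/2$. Substituting the values of $\Lambda$ and $N$ gives both
claims. \qed

\end{document}
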